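\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bmd}{d_{\rm BM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\cI}{\mathcal I}
\newcommand{\con}{\mathfrak c}

\title{Nine miles from $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $1$-injective Banach space whose Banach--Mazur distance from $\ell_\infty$ is less than $9$ is isometric to $\ell_\infty$. Two $L_1$-spaces whose duals are at distance less than $9$ are isomorphic, provided that the measures are $\sigma$-finite or that there are no real-valued measurable cardinals. The constant is sharp in both statements: the distance between $\ell_\infty$ and $\ell_\infty\oplus L_\infty[0,1]$ is exactly $9$.
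\end{abstract}
\maketitle

\section{Introduction}

The distortion of an isomorphism $T$ between Banach spaces $X$ and $Y$ is the number $\|T\|\cdot\|T^{-1}\|$, and the Banach--Mazur distance $\bmd(X,Y)$ is the greatest lower bound of such numbers.

Pe{\l}czy\'nski \cite{Pe58} discovered that non-isomorphic $L_1$-spaces may have isomorphic duals. His argument shows that both $\ell_\infty$ and $L_\infty=L_\infty[0,1]$ are isomorphic to $\ell_\infty\oplus L_\infty$. Korpalski and Plebanek \cite{KP} noted that, if direct sums carry the max-norm, it gives
\begin{equation}\label{two}
\bmd(\ell_\infty,\ell_\infty\oplus L_\infty)\le 9,\qquad \bmd(L_\infty,\ell_\infty\oplus L_\infty)\le 9.
\end{equation}
They went on to prove that $7.41<\bmd(L_\infty,\ell_\infty)\le(3+\sqrt2)^2$, and Kania and Lewicki \cite{KL} lowered the upper bound to $9+6\sqrt3$.

All these spaces are $1$-injective, so they have the form $C(K)$ with $K$ Stonean, that is, compact and extremally disconnected. For arbitrary compacta, the theorem of Amir \cite{Am} and Cambern \cite{Ca} says that an isomorphism of distortion less than $2$ forces the underlying spaces to be homeomorphic, and Cohen \cite{Co75} showed that $2$ cannot be increased. For countable compacta the threshold $3$ appears in the work of Gordon \cite{Go}. Stonean spaces entered this subject through second duals, see Cohen \cite{Co76}.

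We show here that Pe{\l}czy\'nski's phenomenon begins exactly at distortion $9$. Our main result, proved in section \ref{glb}, concerns arbitrary Stonean spaces $K$ and $L$: if $\bmd(C(K),C(L))<9$, then there are positive operators
\[Q:C(K)\to C(L),\qquad P:C(L)\to C(K),\qquad PQ\ge I,\]
where $P$ is $\sigma$-order continuous. No order continuity is assumed of the isomorphism itself. In section \ref{cs} we deduce the following.
\begin{enumerate}[(A)]
\item If $X$ is $1$-injective and $\bmd(X,\ell_\infty)<9$, then $X$ is isometric to $\ell_\infty$.
\item If $X$ is $1$-injective and $\bmd(X,L_\infty(\nu))<9$ for a $\sigma$-finite measure $\nu$, then $X$ is isometric to some $L_\infty(\mu)$; in particular, $X$ is a dual space.
\item If $\bmd(L_1(\mu)^*,L_1(\nu)^*)<9$, then $L_1(\mu)$ and $L_1(\nu)$ are isomorphic. This holds for all $\sigma$-finite measures, and for arbitrary measures if there are no real-valued measurable cardinals.
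\end{enumerate}
Each of these statements fails at distance $9$. In particular,
\[\bmd(\ell_\infty,\ell_\infty\oplus L_\infty)=9,\]
so the first of the two isomorphisms behind \eqref{two} is the best possible one. Likewise, $\bmd(C[0,1]^{**},\ell_\infty(\con))=9$ whenever there is no real-valued measurable cardinal $\le\con$.

These exact values are obtained in section \ref{ub}, which also treats the two problems closing \cite{KP}. We answer in the negative the question whether $100<\bmd(\ell_\infty,L_\infty)<\infty$ is consistent with ZF, and we prove that $\bmd(C[0,1],C(2^\omega))\le 7+4\sqrt3$. We do not decide whether the latter distance is at most $12$. Nor do we find the value of $\bmd(L_\infty,\ell_\infty)$, for which (A) gives the lower bound $9$.

As in \cite{KP}, we study an isomorphism $T$ through the measures $T^*\delta_y$. The new step is to cut every such measure into two disjoint parts and to do the same for $T^{-1}$. The parts that we keep define operators $B$ and $A$. Changing the sign of the discarded part does not affect the variation, so $\|2B-T\|\le\|T\|$ and $\|2A-T^{-1}\|\le\|T^{-1}\|$. If the conclusion of the main result fails, the cut can be made so that, in a suitable limit, $A$ and $B$ are inverse to each other on one side only. A spectral argument then produces the number $9$.

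\section{Preliminaries}\label{p}

Scalars are real, and $\oplus$ always denotes the direct sum with the max-norm. By the theorem of Goodner, Nachbin and Kelley, the $1$-injective Banach spaces are, up to isometry, the spaces $C(K)$ with $K$ Stonean. We refer to Lacey \cite{La} for this and for other standard facts on Stonean spaces and $L_1$-spaces.

Let $K$ be Stonean. Every bounded continuous function on an open set $U\sub K$ extends continuously to the clopen set $\ol U$. The lattice $C(K)$ is Dedekind complete. Suprema and infima of families of functions, as well as the symbols $\uparrow$ and $\downarrow$, refer to this lattice. Note that if a family of nonnegative functions has infimum $0$ and $\eta>0$, then every nonempty open set contains a nonempty clopen set on which some member of the family is at most $\eta$.

We identify $C(K)^*$ with the space $M(K)$ of regular signed Borel measures. Adjoint operators are written on the right: given $A:C(K)\to C(L)$, $m\in M(L)$ and $y\in L$, we put
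\[mA=A^*m,\qquad A_y=A^*\delta_y.\]
Thus $m(BA)=(mB)A$. We say that $A$ is \emph{dominated} by a positive operator $H$ if $|Af|\le H|f|$ for all $f$. In that case $|mA|\le|m|H$ for every measure $m$; in particular, $|A_y|\le H_y$. If $L$ is Stonean, then the Riesz--Kantorovich formula
\[|A|f=\sup\{Ag:|g|\le f\}\qquad(f\ge0)\]
defines a positive operator $|A|$ which dominates $A$ and has the same norm as $A$.

A positive operator $P$ is \emph{$\sigma$-order continuous} if $g_n\downarrow0$ implies $Pg_n\downarrow0$. Let $K$ and $L$ be Stonean. We use the following result, which combines Ogasawara's theorem with Schep's formula for the $\sigma$-order continuous component, see \cite[Section 1.4]{AB}. Every positive operator $G:C(L)\to C(K)$ has a $\sigma$-order continuous component $P$, which satisfies $0\le P\le G$ and
\begin{equation}\label{schep}
\inf\Big\{\sup_j\,(G-P)g_j\ :\ 0\le g_j\uparrow1\Big\}=0.
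\end{equation}

\begin{lemma}\label{p:1}
Let $G$ and $P$ be as above, let $W\sub K$ be nonempty and open, and let $\eta>0$. There are a nonempty clopen set $V\sub W$ and clopen sets $O_1\sub O_2\sub\ldots\sub L$ such that, writing $O=\bigcup_jO_j$, we have on $V$
\[G\chi_{O_j}\le\eta\quad\text{for every }j,\qquad (G-P)\chi_{L\sm\ol O}\le\eta.\]
\end{lemma}

\begin{proof}
By \eqref{schep}, there are a nonempty clopen set $V_0\sub W$ and a sequence $0\le g_j\uparrow1$ such that $(G-P)g_j\le\eta/4$ on $V_0$ for all $j$. The clopen sets $F_j=\ol{\{g_j>1/2\}}$ increase, their union is dense, and $\chi_{F_j}\le2g_j$. Hence $(G-P)\chi_{F_j}\le\eta/2$ on $V_0$.

Since $\chi_{L\sm F_j}\downarrow0$, there are $k$ and a nonempty clopen set $V\sub V_0$ on which $P\chi_{L\sm F_k}\le\eta/2$. The sets $O_j=F_j\sm F_k$ are as required, because $L\sm\ol O=F_k$.
\end{proof}

The next lemma is the source of the constant $9$. It rests on the classical fact that a boundary point of the spectrum is an approximate eigenvalue.

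\begin{lemma}\label{nine}
Let $t:E\to F$ be an isomorphism between Banach spaces. Suppose that $b:E\to F$ and $a:F\to E$ are operators such that $ab=I_E$ and $b$ is not surjective. Then
\[\|2b-t\|\cdot\|2a-t^{-1}\|\ge9.\]
\end{lemma}

\begin{proof}
The set of those $\alpha\ge0$ for which $b+\alpha t$ is not invertible is compact and contains $0$. Let $\alpha$ be its largest element. Then $b+\alpha t$ is not bounded below: otherwise the inverses of $b+\alpha't$ would stay bounded as $\alpha'$ decreases to $\alpha$, and $b+\alpha t$ would be invertible. Since $b$ is bounded below, $\alpha>0$.

Take unit vectors $e_n$ with $(b+\alpha t)e_n\to0$ and put $f_n=be_n$. Then
\[(2b-t)e_n=(2+1/\alpha)f_n+o(1),\qquad(2a-t^{-1})f_n=(2+\alpha)e_n+o(1).\]
Composing the two operators, we see that the product of their norms is at least $(2+1/\alpha)(2+\alpha)=5+2(\alpha+1/\alpha)\ge9$.
\end{proof}

\section{Truncations}\label{tr}

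It is convenient to treat an isomorphism and its inverse as a single operator. In this section $\Omega$ is a Stonean space and $R$ is an operator on $C(\Omega)$ such that $R^2=I$ and $\|R\|\le3$. We put
\[H=|R|,\qquad G=\sum_{k=0}^\infty(H/6)^k.\]
This is the series familiar from the Rubio de Francia iteration. It satisfies
\begin{equation}\label{G}
I\le G,\qquad\|G\|\le2,\qquad HG=GH\le6G.
\end{equation}
One may think of $G\chi_O(x)$ as measuring how easily a set $O$ is reached from $x$ by the iterates of $H$. We show that if $O$ is hard to reach from $V$, then $V$ can be cut off while the identity $R^2=I$ is nearly preserved on the \emph{closure} of $O$.

\begin{proposition}\label{tr:1}
For every $\eps>0$ there is $\eta>0$ with the following property. Suppose that $V$ and $O_1\sub O_2\sub\ldots$ are clopen subsets of $\Omega$ such that $G\chi_{O_j}\le\eta$ on $V$ for every $j$. Put $O=\bigcup_jO_j$, and let $\lambda\in M(\Omega)$ be nonnegative. Then there are operators $A,B$ on $C(\Omega)$ such that
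\begin{enumerate}[(i)]
\item $A$, $B$, $2A-R$ and $2B-R$ are dominated by $H$;
\item $Bf=0$ whenever $f$ vanishes outside $V$;
\item $\|mBA-m\|\le\eps\|\lambda\|$ whenever $|m|\le\lambda$ and $m$ is concentrated on $\ol O$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $N\ge10/\eps$ and put
\[p=3^N+1,\qquad q=36pN,\qquad\eta=q^{-p}.\]
We shall construct $N$ pairs of operators satisfying (i) and (ii), and then show that one of them satisfies (iii).

\medskip
\noindent\emph{Step 1: levels.} Let $u_j=G\chi_{O_j}$. The clopen sets
\[U_{j,r}=\ol{\{u_j>q^{-r-1}\}},\qquad r=0,1,\ldots,p-1,\]
increase with $j$ and with $r$. Let $h_j(x)$ be the least $r$ such that $x\in U_{j,r}$, and let $h_j(x)=p$ if there is no such $r$. The functions $h_j$ are continuous and integer-valued, and
\[h_{j+1}\le h_j,\qquad h_j=0\text{ on }O_j,\qquad h_j=p\text{ on }V.\]

For $x\in\Omega$ consider the open set
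\[Z(x)=\{z\in\Omega:h_j(z)\le h_j(x)-2\text{ for some }j\}.\]
We claim that
\begin{equation}\label{jump}
H_x(Z(x))\le6p/q.
\end{equation}
Indeed, suppose that $h_j(x)=r\ge2$. Then $u_j(x)\le q^{-r}$, while $u_j\ge q^{-r+1}$ on $U_{j,r-2}=\{h_j\le r-2\}$. By \eqref{G},
\[H_x(U_{j,r-2})\le q^{r-1}Hu_j(x)\le6q^{r-1}u_j(x)\le6/q.\]
For a fixed $r$ the sets $U_{j,r-2}$ increase with $j$. Therefore their union over all $j$ with $h_j(x)=r$ also has measure at most $6/q$. Summing over $r$ gives \eqref{jump}.

\medskip
\noindent\emph{Step 2: the operators.} Fix $D\in\{3,3^2,\ldots,3^N\}$. For $c\in\{0,D\}$ put $\kappa_c(x,z)=1$ if
\begin{equation}\label{kappa}
\min_jh_j(x)\le c\quad\text{and}\quad h_j(z)\le\max\big(h_j(x),c\big)+D\ \text{ for every }j,
\end{equation}
and put $\kappa_c(x,z)=0$ otherwise.

If $x\in U_{k,c}$, then for $j\ge k$ the last condition in \eqref{kappa} reads $h_j(z)\le c+D$, so only the indices $j\le k$ matter. Hence on $U_{k,c}\times\Omega$ the function $\kappa_c$ is the characteristic function of a finite union of clopen rectangles. It follows that for $f\in C(\Omega)$ the formula
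\begin{equation}\label{Rc}
R^{(c)}f(x)=\int\kappa_c(x,z)f(z)\,{\rm d}R_x(z)
\end{equation}
defines a bounded continuous function on the open set $U=\bigcup_kU_{k,c}$. We extend it continuously to $\ol U$, and by $0$ to the rest of $\Omega$. This defines a linear operator $R^{(c)}$ on $C(\Omega)$. Formula \eqref{Rc} need not hold on $\ol U\sm U$, and we shall not use it there. Put
\[B_D=R^{(0)},\qquad A_D=R^{(D)}.\]

Since $|\kappa_c|\le1$ and $|2\kappa_c-1|=1$, the inequalities required in (i) hold on $U$. By continuity they hold on $\ol U$, and off $\ol U$ they are obvious. If $\kappa_0(x,z)=1$, then $h_k(z)\le D<p$ for some $k$, so $z\notin V$. This gives (ii).

\medskip
\noindent\emph{Step 3: the product at a point of $O$.} Fix $k$ and $y\in O_k$, and let
\[d(x)=\max_j\big(h_j(x)-h_j(y)\big).\]
As $h_k(y)=0$, the maximum may be taken over $j\le k$, so $d$ is continuous. Note that $d$ does not depend on $D$. We have $\kappa_0(y,x)=1$ if and only if $d(x)\le D$. In that case $x\in U_{k,D}$, so $A_Df(x)$ is given by \eqref{Rc}.

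Let $\psi$ be the characteristic function of $\{d<D\}$, and let $C_D=\{D\le d\le2D\}$. We check that
\begin{equation}\label{prod}
\kappa_0(y,x)\,\kappa_D(x,z)=\psi(z)\quad\text{if }x\notin Z(y),\ z\notin Z(x),\ z\notin C_D.
\end{equation}
If $d(z)\le D-1$, then for every $j$
\begin{align*}
h_j(x)&\le h_j(z)+1\le h_j(y)+D,\\
h_j(z)&\le h_j(y)+D-1\le h_j(x)+D,
\end{align*}
so both factors equal $1$. Conversely, if both factors equal $1$, then for every $j$
\[h_j(z)\le\max\big(h_j(x),D\big)+D\le h_j(y)+2D.\]
Thus $d(z)\le2D$, and $z\notin C_D$ yields $d(z)<D$. This proves \eqref{prod}.

Let $\|f\|\le1$. By \eqref{prod} and \eqref{jump}, for every $x\in\Omega$
\[\big|\kappa_0(y,x)A_Df(x)-R(\psi f)(x)\big|\le H\chi_{C_D}(x)+3\chi_{Z(y)}(x)+6p/q.\]
The integrals of the two functions on the left with respect to $R_y$ are $B_DA_Df(y)$ and $R^2(\psi f)(y)=f(y)$. Using $|R_y|\le H_y$ and \eqref{jump} once more, we get
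\begin{equation}\label{err}
|B_DA_Df(y)-f(y)|\le H^2\chi_{C_D}(y)+36p/q=H^2\chi_{C_D}(y)+1/N.
\end{equation}

\medskip
\noindent\emph{Step 4: the choice of $D$.} For a fixed $y$, the $N$ sets $C_D$ are pairwise disjoint, and $H^21\le9$. Hence \eqref{err} shows that for any functions $f_D$ of norm at most $1$
\[\sum_D|B_DA_Df_D-f_D|\le10\]
on $O$, and therefore on $\ol O$. Taking suprema over the functions $f_D$, we conclude that the continuous functions
\[e_D=\chi_{\ol O}\cdot|B_DA_D-I|1\]
satisfy $\sum_De_D\le10$. Choose $D$ with $\lambda(e_D)\le10\|\lambda\|/N$. If $m$ is as in (iii), then
\[\|mB_DA_D-m\|\le|m|(e_D)\le\lambda(e_D)\le\eps\|\lambda\|,\]
so $A=A_D$ and $B=B_D$ are as required.
\end{proof}

\section{General lower bound}\label{glb}

\begin{theorem}\label{main}
Let $K$ and $L$ be Stonean spaces such that
\[\bmd\big(C(K),C(L)\big)<9.\]
Then there are positive operators $Q:C(K)\to C(L)$ and $P:C(L)\to C(K)$ such that $P$ is $\sigma$-order continuous and $PQf\ge f$ for every $f\ge0$.
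\end{theorem}

\begin{proof}
Take an isomorphism $T:C(K)\to C(L)$ with $\|T\|=\|T^{-1}\|=\rho<3$. Let $\Omega$ be the disjoint union of $K$ and $L$. Functions and measures on $K$ or $L$ are extended to $\Omega$ by zero. The operator
\[R(f,g)=(T^{-1}g,Tf)\]
on $C(\Omega)=C(K)\oplus C(L)$ satisfies $R^2=I$ and $\|R\|=\rho$. Define $H$ and $G$ as in section \ref{tr}. Like $R$, the operator $H$ sends $M(K)$ into $M(L)$ and $M(L)$ into $M(K)$, and so does every operator dominated by $H$.

For $f\in C(K)$ and $g\in C(L)$ put $Qf=(Gf)|L$ and $G'g=(Gg)|K$. Let $P$ be the $\sigma$-order continuous component of $G'$. For $x\in K$ consider the nonnegative measure
\[\gamma_x=P_xG\in M(\Omega).\]
We have $\gamma_x(f)=PQf(x)$ for $f\in C(K)$. It suffices to prove that
\[c=\inf_{x\in K}\gamma_x(\{x\})>0,\]
for then $PQf\ge cf$ for $f\ge0$ and we may replace $Q$ by $Q/c$. Suppose that $c=0$.

Fix $n\ge1$. There are $x\in K$ and a clopen set $W'\sub K$ containing $x$ such that $\gamma_x(W')<1/n$. Then
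\[W=W'\cap\{PQ\chi_{W'}<1/n\}\]
is a nonempty open set, and $\gamma_{x'}(\{x'\})<1/n$ for every $x'\in W$. Let $\eta\le1/n$ be as in Proposition \ref{tr:1} for $\eps=1/n$. Lemma \ref{p:1}, applied to $G'$, $W$ and $\eta$, gives a nonempty clopen set $V_n\sub W$ and an increasing sequence of clopen subsets of $L$. Denote the closure of their union by $L_n$. Pick $x_n\in V_n$ and put
\[\lambda_n=G_{x_n},\qquad\gamma_n=\gamma_{x_n}.\]
Let $A_n,B_n$ be the operators which Proposition \ref{tr:1} gives for these sets and the measure $\lambda_n$.

We have $\|\lambda_n\|\le2$ and $\|\gamma_n\|\le4$. By \eqref{G} and the choice of $W$,
\begin{equation}\label{inv}
\delta_{x_n}\le\lambda_n,\qquad\lambda_nH\le6\lambda_n,\qquad\gamma_nH\le6\gamma_n,\qquad\gamma_n(\{x_n\})<1/n.
\end{equation}
Moreover, $\lambda_n|L=P_{x_n}+(G'-P)_{x_n}$ and $P_{x_n}\le\gamma_n$. So Lemma \ref{p:1} yields
\begin{equation}\label{off}
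\lambda_n|(L\sm L_n)\le\gamma_n+\zeta_n,\quad\text{where }\zeta_n\ge0\text{ and }\|\zeta_n\|\le1/n.
\end{equation}

We now pass to a space in which the errors disappear. Given a bounded sequence $\beta=(\beta_n)$ of nonnegative measures, let $\cI(\beta)$ be the closed subspace of $\ell_\infty(M(\Omega))$ spanned by the norm-null sequences and the sequences $(m_n)$ with $|m_n|\le\beta_n$ for all $n$. Put
\[E=\cI(\lambda+\gamma)/\cI(\gamma).\]
Restriction of measures to $K$ and to $L$ defines two complementary contractive projections on $E$. Denote their ranges by $E_K$ and $E_L$.

Suppose that $C_n$ are operators dominated by $H$. By \eqref{inv}, the map $(m_n)\mapsto(m_nC_n)$ preserves both $\cI(\lambda+\gamma)$ and $\cI(\gamma)$. So it induces an operator on $E$ of norm at most $\rho$, which sends $E_L$ into $E_K$ and $E_K$ into $E_L$. Let
\[t:E_L\to E_K,\qquad b:E_L\to E_K,\qquad a:E_K\to E_L\]
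be induced by $R$, $(B_n)$ and $(A_n)$, respectively. Since $R^2=I$, the operator $t$ is an isomorphism, and $t^{-1}$ is also induced by $R$. Proposition \ref{tr:1}(i) gives
\begin{equation}\label{norms}
\|2b-t\|\le\rho,\qquad\|2a-t^{-1}\|\le\rho.
\end{equation}

We check that $ab$ is the identity on $E_L$. By the Riesz decomposition property, the classes of sequences $m_n\in M(L)$ with $|m_n|\le\lambda_n$ span a dense subspace of $E_L$. For such a sequence, the restrictions $m_n|(L\sm L_n)$ form an element of $\cI(\gamma)$ by \eqref{off}. So we may assume that $m_n$ is concentrated on $L_n$. Then $\|m_nB_nA_n-m_n\|\le2/n$ by Proposition \ref{tr:1}(iii), so $ab$ fixes the class of $(m_n)$.

Finally, take a free ultrafilter $\mathcal U$ on the positive integers and consider the functional
\[(m_n)\mapsto\lim_{\mathcal U}m_n(\{x_n\}).\]
By \eqref{inv}, it vanishes on $\cI(\gamma)$, so it is defined on $E$. It takes the value $1$ at the class of $(\delta_{x_n})$, which belongs to $E_K$. By Proposition \ref{tr:1}(ii), every measure of the form $mB_n$ vanishes on subsets of $V_n$, so the functional vanishes on the range of $b$. Hence $b$ is not surjective.

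Lemma \ref{nine} and \eqref{norms} now give $\rho^2\ge9$, a contradiction.
\end{proof}

\section{Lower bounds for classical spaces}\label{cs}

We derive statements (A), (B) and (C) from Theorem \ref{main}.

\begin{theorem}\label{A}
If $X$ is $1$-injective and $\bmd(X,\ell_\infty)<9$, then $X$ is isometric to $\ell_\infty$.
\end{theorem}

\begin{proof}
Write $X=C(K)$ with $K$ Stonean, and take $P$ and $Q$ from Theorem \ref{main} for $L=\beta\omega$. Let $g_n\in\ell_\infty$ be the characteristic function of $\{k:k\ge n\}$. Then $g_n\downarrow0$, so $Pg_n\downarrow0$. Given a nonempty open set $W\sub K$, we can therefore find $n$ and a nonempty clopen set $V\sub W$ on which $\|Q\|\cdot Pg_n\le1/2$.

If $x\in V$, $0\le f\le1$ and $f(x)=1$, then
\[1\le PQf(x)\le\|P\|\sum_{k<n}Q_k(f)+1/2.\]
So the finite measure $\|P\|\sum_{k<n}Q_k$ gives mass at least $1/2$ to every point of $V$. Consequently, $V$ is finite and consists of atoms of the measures $Q_k$.

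As $W$ was arbitrary, the set of isolated points of $K$ is dense and countable. It is infinite because $X$ is infinite-dimensional. Every bounded function on this set extends continuously to $K$, so $C(K)$ is isometric to $\ell_\infty$.
\end{proof}

\begin{theorem}\label{B}
Let $\nu$ be a $\sigma$-finite measure. If $X$ is $1$-injective and $\bmd(X,L_\infty(\nu))<9$, then $X$ is isometric to $L_\infty(\mu)$ for some finite measure $\mu$.
\end{theorem}

\begin{proof}
We may assume that $\nu$ is finite. Write $X=C(K)$ and $L_\infty(\nu)=C(L)$, take $P$ and $Q$ from Theorem \ref{main}, and define $\mu_0\in M(K)$ by $\mu_0(f)=\int Qf\,{\rm d}\nu$. Choose closed nowhere dense sets $F_1\sub F_2\sub\ldots$ so that $\mu_0(F_n)$ tends to the supremum of $\mu_0$ over all closed nowhere dense sets. Then the restriction $\mu$ of $\mu_0$ to $K\sm\bigcup_nF_n$ vanishes on meagre sets.

Suppose that $\mu(V)=0$ for a nonempty clopen set $V$, and put
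\[g_n=\sup\{Q\chi_C:C\sub V\sm F_n\text{ is clopen}\}.\]
The sequence $(g_n)$ decreases. Each supremum is taken over an upward directed family, so $\int g_n\,{\rm d}\nu\le\mu_0(V\sm F_n)\to0$. Thus $g_n\downarrow0$. On the other hand, $Pg_n\ge\chi_C$ for every clopen $C\sub V\sm F_n$, whence $Pg_n\ge\chi_V$. This contradicts the $\sigma$-order continuity of $P$.

Hence $\mu$ is strictly positive, and the natural map $C(K)\to L_\infty(\mu)$ is an isometry. It is onto, since every Borel subset of a Stonean space differs from a clopen set by a meagre set.
\end{proof}

A cardinal $\kappa$ is \emph{measure-free} if every finite countably additive measure defined on all subsets of $\kappa$ is concentrated on a countable set; equivalently, if no cardinal $\le\kappa$ is real-valued measurable. By Ulam's theorem, all cardinals below the first weakly inaccessible one are measure-free, and it is consistent with ZFC that all cardinals are; see \cite[\S438]{Fr}.

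\begin{theorem}\label{C}
Let each of the spaces $X$ and $Y$ be an $\ell_1$-sum of $L_1$-spaces of finite measures, the number of summands being measure-free. If $\bmd(X^*,Y^*)<9$, then $X$ and $Y$ are isomorphic.
\end{theorem}

\begin{proof}
We may assume that the spaces are infinite-dimensional. By Maharam's theorem,
\[X=\Big(\sum_{i\in\Gamma}L_1(2^{\kappa_i})\Big)_{\ell_1},\qquad Y=\Big(\sum_{j\in\Lambda}L_1(2^{\theta_j})\Big)_{\ell_1},\]
where the cubes carry their usual probability measures, each of the cardinals $\kappa_i,\theta_j$ is zero or infinite, and $|\Gamma|$, $|\Lambda|$ are measure-free. Take $Q:X^*\to Y^*$ and $P:Y^*\to X^*$ from Theorem \ref{main}.

For $0\le f\in X$, the functional $P^*f$ on $Y^*$ is positive and $\sigma$-order continuous. It induces a countably additive measure on all subsets of $\Lambda$, so it lives on countably many summands. By the Radon--Nikodym theorem, $P^*f\in Y$. Let $\Pi:X^{**}\to X$ be the band projection. Then
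\[u=P^*|X:X\to Y,\qquad v=\Pi Q^*|Y:Y\to X\]
are positive operators, and $vuf=\Pi(PQ)^*f\ge f$ for $f\ge0$.

Fix $i\in\Gamma$. Writing $\pi_i$ and $\pi_j$ for the projections onto the summands, consider the positive operators $w_j=\pi_iv\pi_ju$ on $L_1(2^{\kappa_i})$. We have $\sum_j\|w_j1\|<\infty$, and $\sum_jw_jf\ge f$ for $f\ge0$.

\medskip
\noindent\emph{Claim.} There is $j=j(i)$ such that $w_j\ne0$ and $\theta_j\ge\kappa_i$.
\medskip

Suppose not. Since some $w_j$ is nonzero, $\kappa_i$ is infinite. Choose a finite set $F\sub\Lambda$ with $\sum_{j\notin F}\|w_j1\|<1/2$ and put $w=\sum_{j\in F}w_j$. The range of $w$ is finite-dimensional if $\kappa_i=\omega$, and has density less than $\kappa_i$ otherwise. In both cases there is a set $S\sub\kappa_i$ with infinite complement such that $\|w-\mathbb Ew\|<1/4$, where $\mathbb E$ is the conditional expectation with respect to the coordinates in $S$. Let $C$ run through the $2^n$ cylinders determined by $n$ coordinates outside $S$. Then
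\[1\le\sum_C\int_C\sum_jw_j\chi_C\le\frac12+\frac14+\sum_C\int_C\mathbb Ew\chi_C=\frac34+2^{-n}\|w1\|,\]
which is false for large $n$. This proves the Claim.

If $j(i)=j$, then by positivity $v$ sends the constant function $1$ of the $j$th summand to an element of $X$ with nonzero $i$th component. So the map $i\mapsto j(i)$ is countable-to-one. Moreover, $L_1(2^{\kappa_i})$ is isometric to a $1$-complemented subspace of $L_1(2^{\theta_{j(i)}})$. It follows that $X$ is isometric to a complemented subspace of $\ell_1(Y)$.

By symmetry, $Y$ is isometric to a complemented subspace of $\ell_1(X)$. Hence $\ell_1(X)$ and $\ell_1(Y)$ are isomorphic, by the decomposition method \cite[Theorem 2.2.3]{AK}. It remains to recall that every infinite-dimensional $L_1$-space is isomorphic to its countable $\ell_1$-sum. Indeed, this holds isometrically for each $L_1(2^\kappa)$ with $\kappa$ infinite and for an infinite atomic part, while finitely many atoms are absorbed by any atomless summand.
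\end{proof}

\section{Upper bounds}\label{ub}

The matching upper bounds come from the decomposition method. The following lemma is the estimate behind \eqref{two}, see \cite[Section 5]{KP}.

\begin{lemma}\label{ub:1}
Suppose that $Z$ is a $1$-complemented subspace of $X$ and that $Z$ is isometric to $Z\oplus Y$. Then $\bmd(X,X\oplus Y)\le9$.
\end{lemma}

\begin{proof}
Let $\Pi:X\to Z$ be a norm-one projection and let $\phi=(\phi_1,\phi_2):Z\to Z\oplus Y$ be a surjective isometry. The maps
\[x\mapsto(x-\Pi x+\phi_1\Pi x,\ \phi_2\Pi x),\qquad(x,y)\mapsto x-\Pi x+\phi^{-1}(\Pi x,y)\]
are inverse to each other, and each has norm at most $3$.
\end{proof}

Let $\mathbb G$ denote the Stone space of the algebra of regular open subsets of $[0,1]$.

\begin{corollary}\label{exact}
\mbox{}
\begin{enumerate}[(a)]
\item $\bmd(\ell_\infty,\ell_\infty\oplus L_\infty)=9$.
\item If $K$ is a separable Stonean space with infinitely many isolated points, and $K$ is not homeomorphic to $\beta\omega$, then $\bmd(C(K),\ell_\infty)=9$.
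\item $\bmd(L_\infty,L_\infty\oplus C(\mathbb G))=9$.
\item If $\con$ is measure-free, then $\bmd(C[0,1]^{**},\ell_\infty(\con))=9$.
\end{enumerate}
In particular, the constant $9$ is optimal in Theorems \ref{main}, \ref{A}, \ref{B} and \ref{C}.
\end{corollary}

\begin{proof}
(a) The space $L_\infty$ is $1$-injective, is isometric to its square, and embeds isometrically into $\ell_\infty$. Apply Lemma \ref{ub:1} with $Z=Y=L_\infty$, and Theorem \ref{A}. Note that the two spaces are the duals of $\ell_1$ and of the $\ell_1$-sum of $\ell_1$ and $L_1[0,1]$, which are not isomorphic.

(b) The closure of the set of isolated points is a clopen copy of $\beta\omega$. So $C(K)=\ell_\infty\oplus Y$, where $Y$ is $1$-injective and embeds isometrically into $\ell_\infty$. Apply Lemma \ref{ub:1} with $Z=\ell_\infty(Y)$, and Theorem \ref{A}.

(c) The space $\mathbb G$ is Stonean, separable and homeomorphic to the union of two disjoint copies of itself. So $C(\mathbb G)$ embeds isometrically into $\ell_\infty$, hence into $L_\infty$, and Lemma \ref{ub:1} applies with $Z=Y=C(\mathbb G)$.

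A nonnegative regular measure on $\mathbb G$ vanishing on nowhere dense sets is zero. Indeed, $\mathbb G$ has no isolated points, so a countable dense set is null; it is thus contained in dense open sets of arbitrarily small measure, and their complements are null. By the Banach--Stone theorem, $L_\infty\oplus C(\mathbb G)$ is not isometric to $L_\infty(\mu)$ for any finite $\mu$. Theorem \ref{B} gives the lower bound.

(d) We have $C[0,1]^{**}=\ell_\infty(\con)\oplus Y$, where $Y$ is the $\ell_\infty$-sum of $\con$ copies of $L_\infty$. Lemma \ref{ub:1} applies with $Z=Y$. The space $C[0,1]^*$ contains $L_1[0,1]$, so it fails the Schur property and is not isomorphic to $\ell_1(\con)$. Now use Theorem \ref{C}.
\end{proof}

We do not know whether the second inequality in \eqref{two} is also an equality. Theorem \ref{main} does not distinguish those two spaces, whose preduals are isomorphic.

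\medskip

We turn to the question from \cite{KP} of whether $\bmd(\ell_\infty,L_\infty)$ can be finite but large in the absence of choice. In ZF one has to fix a definition of $L_\infty$. We take the dual of the completion of the dyadic step functions in the $L_1$-norm; under countable choice this is the usual space. Equivalently, $L_\infty$ is the space of bounded dyadic martingales
\[\big\{f\in\ell_\infty(2^{<\omega}):f(s)=\tfrac12\big(f(s0)+f(s1)\big)\text{ for all }s\big\}.\]
The implication (a)$\Rightarrow$(b) below is in the spirit of V\"ath \cite{Va}.

\begin{proposition}[ZF]
The following are equivalent:
\begin{enumerate}[(a)]
\item $\ell_\infty$ and $L_\infty$ are isomorphic;
\item there is a finitely additive probability measure on all subsets of $\omega$ which vanishes on finite sets;
\item $\bmd(\ell_\infty,L_\infty)\le9+6\sqrt3$.
\end{enumerate}
\end{proposition}

\begin{proof}
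Suppose that (b) fails. Then $\ell_\infty^*=\ell_1$. Otherwise, subtracting from a functional its $\ell_1$-part, we would get a nonzero functional vanishing on $c_0$, and its normalized variation would be a measure as in (b). The Rademacher functions $r_n$ define norm-one functionals on $L_\infty$, which tend to $0$ pointwise by Bessel's inequality. If $S:\ell_\infty\to L_\infty$ were an isomorphism, then $(r_n\circ S)$ would be a weakly null sequence in $\ell_1$ with norms bounded away from $0$. This contradicts Schur's theorem, whose sliding hump proof uses no choice. Thus (a) implies (b).

Let $m$ be as in (b). For $g\in\ell_\infty(2^{<\omega})$ and $s\in2^{<\omega}$, let $g_n(s)$ be the average of $g$ over the extensions of $s$ of length $n$, with $g_n(s)=0$ if $n<|s|$. The formula $\Pi g(s)=\int g_n(s)\,{\rm d}m(n)$ defines a norm-one projection from $\ell_\infty(2^{<\omega})$ onto $L_\infty$. Averaging over the intervals $[2^{-n-1},2^{-n})$ projects $L_\infty$ onto an isometric copy of $\ell_\infty$, and both spaces are explicitly isometric to their squares. From these data \cite[Theorem B]{KL} builds an isomorphism of distortion at most $9+6\sqrt3$ by explicit formulas. So (b) implies (c), and clearly (c) implies (a).
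\end{proof}

The last problem of \cite{KP} concerns the estimate $\bmd(C[0,1],C(2^\omega))\le12$ mentioned by Pe{\l}czy\'nski \cite[p.~73]{Pe68}. Laguna-Ricart, Mart\'{\i}nez-Cervantes, Rondo\v{s} and Salguero-Alarc\'on \cite{LMRS} obtained the bound $9+6\sqrt3\approx19.39$ for every pair of uncountable metrizable compacta. When one of them is the Cantor set, a weighted form of Lemma \ref{ub:1} brings us closer to $12$, though not all the way.

\begin{proposition}
For every uncountable compact metrizable space $K$,
\[\bmd\big(C(K),C(2^\omega)\big)\le7+4\sqrt3<13.93.\]
\end{proposition}

\begin{proof}
Fix a Cantor set $\Delta\subsetneq K$. Let $r:C(K)\to C(\Delta)$ be the restriction map, let $e:C(\Delta)\to C(K)$ be a norm-one extension operator given by Borsuk's theorem, and put $Z=\ker r$.

We have $c_0(Z)=C_0(W)$, where $W=\omega\times(K\sm\Delta)$. This is isometric to the space of odd continuous functions on the one-point compactification $M$ of $W\times\{-1,1\}$, and the latter space is $1$-complemented in $C(M)$. Since $M$ is metrizable, Milutin's lemma shows that $C(M)$ is isometric to a $1$-complemented subspace of $C(\Delta)$; see \cite[Section 4.4]{AK}. Hence there are norm-one operators $J:c_0(Z)\to C(\Delta)$ and $\Pi:C(\Delta)\to c_0(Z)$ with $\Pi J=I$.

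For $z\in Z$ and $\xi\in c_0(Z)$, write $(z,\xi)$ for the sequence $(z,\xi_0,\xi_1,\ldots)$. Define
\[Tf=rf-J\Pi rf+\sqrt3\,J\big(\tfrac12(f-erf),\ \Pi rf\big).\]
Given $g\in C(\Delta)$, write $\Pi g=(z,\xi)$ and put
\[Sg=e\Big(g-J\Pi g+\frac1{\sqrt3}J\xi\Big)+\frac2{\sqrt3}\,z.\]
Substitution shows that $S=T^{-1}$, and both operators have norm at most $2+\sqrt3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive operators}, Springer, 2006.

\bibitem{Am} D. Amir, \emph{On isomorphisms of continuous function spaces}, Israel J. Math. 3 (1965), 205--210.

\bibitem{Ca} M. Cambern, \emph{On isomorphisms with small bound}, Proc. Amer. Math. Soc. 18 (1967), 1062--1066.

\bibitem{Co75} H. B. Cohen, \emph{A bound-two isomorphism between $C(X)$ Banach spaces}, Proc. Amer. Math. Soc. 50 (1975), 215--217.

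\bibitem{Co76} H. B. Cohen, \emph{A second-dual method for $C(X)$ isomorphisms}, J. Funct. Anal. 23 (1976), 107--118.

\bibitem{Fr} D. H. Fremlin, \emph{Measure theory, Vol. 4: Topological measure spaces}, Torres Fremlin, 2003.

\bibitem{Go} Y. Gordon, \emph{On the distance coefficient between isomorphic function spaces}, Israel J. Math. 8 (1970), 391--397.

\bibitem{KL} T. Kania and G. Lewicki, \emph{$(\lambda^+)$-injective Banach spaces}, arXiv:2603.09710.

\bibitem{KP} M. Korpalski and G. Plebanek, \emph{How many miles from $L_\infty$ to $\ell_\infty$?}, arXiv:2511.12672.

\bibitem{La} H. E. Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{LMRS} J. Laguna-Ricart, G. Mart\'{\i}nez-Cervantes, J. Rondo\v{s} and A. Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem}, arXiv:2609.14148.

\bibitem{Pe58} A. Pe{\l}czy\'nski, \emph{On the isomorphism of the spaces $m$ and $M$}, Bull. Acad. Polon. Sci. 6 (1958), 695--696.

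\bibitem{Pe68} A. Pe{\l}czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. 58 (1968).

\bibitem{Va} M. V\"ath, \emph{The dual space of $L_\infty$ is $L_1$}, Indag. Math. 9 (1998), 619--625.

\end{thebibliography}

\end{document}
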